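\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\barC}{\bar{\mathcal{C}}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmt}{\mathrm{t}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\rmN}{\mathrm{N}}
\newcommand{\rmV}{\mathrm{V}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfS}{\mathbf{S}}
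\newcommand{\bfSigma}{\mathbf{\Sigma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tev}{\widetilde{\mathrm{ev}}}
\newcommand{\tcoev}{\widetilde{\mathrm{coev}}}
\newcommand{\ptr}{\mathrm{ptr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[Relative Modular Categories and Their Finite Reductions]{Non-Semisimple TQFTs from Relative Modular Categories and Their Finite Reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the CGP theory of an abelian relative modular category, whose periodicity objects have dimension 1, with the renormalized Lyubashenko theory of the finite category obtained by trivializing these objects in degree zero. This finite category is modular, and the two TQFTs are isomorphic on surfaces with zero cohomology class and a projective point in every component. Arbitrary cohomology classes can be traded for ribbon graphs, so the finite category computes the CGP theory for all classes. The results apply to unrolled quantum groups at both odd and even roots of unity, which are shown to give relative modular categories.
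\end{abstract}

\maketitle

The Costantino--Geer--Patureau (CGP) invariants of 3-manifolds decorated with ribbon graphs and cohomology classes \cite{CGP14} extend to graded Topological Quantum Field Theories (TQFTs) whenever they come from a relative modular category \cite{BCGP16,D22}. A second family of non-semisimple TQFTs, which involves no cohomology classes, comes from finite modular categories by renormalizing the invariants of Hennings and Lyubashenko \cite{DGP18,DGGPR22}. De Renzi, Geer, and Patureau-Mirand related the two families in \cite{DGP20}. They proved that unrolled quantum groups at odd roots of unity yield relative modular categories. They also proved that, when the order of the root is prime to the determinant of the Cartan matrix, the CGP invariant of a closed 3-manifold with zero cohomology class is the renormalized Hennings invariant of the small quantum group. They asked for a generalization to even roots of unity and beyond.

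We give such a generalization, and we strengthen the conclusion in two ways. To every abelian relative modular category $\calC$ whose periodicity objects have dimension 1 we attach a finite modular category $\barC$ (Theorem \ref{T:criterion}). This covers unrolled quantum groups at roots of unity of either parity, with no coprimality condition (Theorem \ref{T:quantum}). First, the comparison holds for every cohomology class: the CGP invariant of $(M,T,\omega)$ is the renormalized Lyubashenko invariant of an explicit $\barC$-colored graph in the same manifold $M$ (Theorem \ref{T:invariants}). Second, it holds for TQFTs, hence for state spaces and mapping class group representations, on all surfaces with a projective point in every component (Theorem \ref{T:TQFT}). The condition on surfaces cannot be dropped.

\section{Overview of the two constructions}

This section fixes notation, lists the known results we rely on, and states our theorems. Manifolds are compact and oriented, and $\Bbbk$ is an algebraically closed field.

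\subsection{Tensor categories and m-traces}\label{S:conventions}

Tensor categories are meant in the sense of \cite{EGNO15}, so they are abelian, locally finite, and rigid, with simple unit $\one$. Tensoring with a non-zero object is exact and faithful. If there are enough projectives, then projective and injective objects coincide. We suppress coherence isomorphisms and identify $(U \otimes V)^*$ with $V^* \otimes U^*$. In a ribbon category, $c$ is the braiding, $\theta$ is the twist, and the duality morphisms are
\begin{align*}
\ev_V &: V^* \otimes V \to \one, & \coev_V &: \one \to V \otimes V^*, \\
\tev_V &: V \otimes V^* \to \one, & \tcoev_V &: \one \to V^* \otimes V.
\end{align*}
We write $c^2_{U,W} := c_{W,U} \circ c_{U,W}$, and we call $W$ \textit{transparent} if $c^2_{U,W} = \id$ for all $U$. The Reshetikhin--Turaev functor is denoted $F$.

An \textit{m-trace} is a family of linear forms $\rmt_V : \End(V) \to \Bbbk$, for $V$ projective, such that $\rmt_V(f' \circ f) = \rmt_{V'}(f \circ f')$ and $\rmt_{V \otimes W} = \rmt_V \circ \ptr$, where $\ptr$ is the partial trace over $W$. We set $\rmd(V) := \rmt_V(\id_V)$. A ribbon tensor category with enough projectives is \textit{unimodular} if the projective cover $P_\one$ of $\one$ has socle $\one$. In that case it has a non-zero m-trace, unique up to scalar \cite[Section 5]{GKP22}.

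\subsection{3-Manifold invariants from relative pre-modular categories}

Let $G$ and $Z$ be abelian groups. Let $X = -X$ be a subset of $G$ such that $G$ is not a finite union of translates of $X$. Elements of $G \smallsetminus X$ are called \textit{generic}. The next definition is that of \cite{D22}, restricted to abelian categories.

\begin{definition}\label{D:premodular}
A \textit{relative pre-modular category} is a $G$-graded ribbon tensor category $\calC = \bigoplus_{g \in G} \calC_g$, with all $\calC_g \neq 0$, equipped with a non-zero m-trace $\rmt$ and a monoidal functor $\sigma : Z \to \calC_0$, such that:
\begin{enumerate}
\item $\theta_{\sigma(k)} = \id$, and $Z$ acts freely on isomorphism classes of simple objects;
\item for generic $g$, the category $\calC_g$ is semisimple, and its simple objects form finitely many $Z$-orbits, with representatives $\{V_i \mid i \in I_g\}$;
\item $c^2_{V,\sigma(k)} = \psi(g,k) \cdot \id$ for all $V \in \calC_g$, for some bilinear $\psi : G \times Z \to \Bbbk^*$.
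\end{enumerate}
We say $\calC$ is \textit{even} if $\sigma$ is a braided functor.
\end{definition}

\begin{remark}\label{R:even}
We always have $\dim \sigma(k) = \pm 1$ and $c_{\sigma(k),\sigma(k)} = \dim \sigma(k) \cdot \id$. If all these dimensions equal 1, the failure of $\sigma$ to be braided is an alternating bicharacter of $Z$, hence the commutator of a 2-cocycle. Twisting the monoidal structure of $\sigma$ by this cocycle makes $\calC$ even, without changing the objects $\sigma(k)$.
\end{remark}

A \textit{decoration} of a closed 3-manifold $M$ is a $\calC$-colored ribbon graph $T \subset M$ together with a class $\omega \in H^1(M \smallsetminus T;G)$ whose value on the meridian of each edge is the degree of its color. An edge is \textit{projective} if its color is. A \textit{skein move} replaces the part of $T$ inside a ball by a graph with the same image under $F$, and leaves $T$ and $\omega$ unchanged outside. We only allow it if some projective edge in the same component of $M$ is not contained in the ball. Such an edge can always be isotoped to meet the boundary of the ball, as in the local skein relations of \cite[Section 1.3]{DGP20}. We write $\approx$ for the equivalence relation generated by isotopies and skein moves. For instance, if $V$ is projective and $U \neq 0$, the epimorphism $\ev_U \otimes \id_V$ has a section $s$. Replacing $\id_V$ by $(\ev_U \otimes \id_V) \circ s$ is a skein move, called \textit{stabilization by $U$}.

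Suppose $M$ is connected and $T$ has a projective edge $e$ of color $V$. Let $L = L_1 \cup \ldots \cup L_\ell \subset S^3$ be an oriented surgery presentation of $M$, of signature $\sgn(L)$. An \textit{opening} of $L \cup T$ is a graph $D$ with $2\ell+1$ inputs and one output from which $L \cup T$ is recovered as follows: a cup joining inputs $2j-1$ and $2j$ closes $L_j$, and an arc joining the last input to the output closes $e$. Coloring the arc of $L_j$ with $U_j$ gives a morphism
\[
F(D;U_1,\ldots,U_\ell) : U_1^* \otimes U_1 \otimes \cdots \otimes U_\ell^* \otimes U_\ell \otimes V \to V,
\]
which is dinatural in each $U_j$. Let $g_j$ be the value of $\omega$ on the meridian of $L_j$. The presentation is \textit{computable} if all $g_j$ are generic.

The \textit{Kirby color} of generic index $g$ is $\Omega_g := \sum_{i \in I_g} \rmd(V_i) \cdot V_i$. Blowing down a Kirby-colored unknot of framing $\pm 1$ produces a scalar $\Delta_\pm$, and $\calC$ is \textit{non-degenerate} if $\Delta_+ \Delta_- \neq 0$. We then fix $\calD$ with $\calD^2 = \Delta_+\Delta_-$, and set $\delta := \calD/\Delta_-$. The CGP invariant $\rmN_\calC$ is defined on \textit{admissible} triples $(M,T,\omega)$, meaning that each component contains a projective edge or a curve on which $\omega$ is generic. By \cite{CGP14,D22}, it is multiplicative under disjoint union, it is invariant under $\approx$, and for a computable presentation it is given by
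\begin{equation}\label{E:CGP}
\rmN_\calC(M,T,\omega) = \calD^{-1-\ell} \delta^{-\sgn(L)} \rmt_V(F(D_\Omega)),
\end{equation}
where $D_\Omega$ is obtained from $D$ by closing each $L_j$ and coloring it with $\Omega_{g_j}$. An operation called \textit{generic stabilization}, performed near a generic curve, creates projective edges without changing $\rmN_\calC$ \cite[Section 3]{D22}. Thus every value of $\rmN_\calC$ is a linear combination of values on triples with a projective edge in each component.

\subsection{2+1-TQFTs from relative modular categories}

The category $\calC$ is \textit{relative modular} if there is $\zeta \in \Bbbk^*$ such that, for all generic $g,h$ and all $i,j \in I_g$, the endomorphism $m$ of $V_i \otimes V_j^*$ given by an $\Omega_h$-colored meridian satisfies
\begin{equation}\label{E:relmod}
\rmd(V_i) \cdot m = \delta_{ij} \, \zeta \cdot \coev_{V_i} \circ \tev_{V_i}.
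\end{equation}
In this case $\zeta = \Delta_+\Delta_-$, so $\calC$ is non-degenerate \cite{D22}.

A \textit{decorated surface} $\bfSigma$ is a closed surface with colored framed points, a compatible cohomology class on their complement, a base point in each component, and a Lagrangian subspace of its first homology. A \textit{decorated cobordism} is a tuple $\bfM = (M,T,\omega,n)$, where $\omega$ is now relative to the base points, and $n \in \Z$ is a signature defect. The defect contributes a factor $\delta^n$ to the invariant of a closed cobordism. Components of $M$ which miss the incoming boundary must be admissible. The universal construction \cite{BHMV95} defines $\rmV_\calC(\bfSigma)$ as the span of all $\bfM : \varnothing \to \bfSigma$, modulo those linear combinations which are killed by $\rmN_\calC(\bfM' \circ -)$ for every $\bfM' : \bfSigma \to \varnothing$.

Fix a simple object $V_0$ of generic degree, and let $\bfS_k$ be the sphere with one point of color $V_0 \otimes \sigma(k) \otimes V_0^*$. (It is customary to use three points. Merging them is invertible up to skein moves.) If $\calC$ is relative modular, then by \cite{D22}
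\[
\bbV_\calC(\bfSigma) := \bigoplus_{k \in Z} \rmV_\calC(\bfSigma \sqcup \bfS_{-k})
\]
is a symmetric monoidal functor to $Z$-graded vector spaces. Its monoidal structure is disjoint union followed by fixed morphisms $\bfS_{-k} \sqcup \bfS_{-l} \to \bfS_{-k-l}$. If $\calC$ is even, the symmetry of the target is the ordinary flip.

We call a decorated surface, or cobordism, \textit{projective} if each of its components contains a projective point, or edge. We call it \textit{neutral} if all its colors lie in $\calC_0$ and its cohomology class is zero.

\subsection{3-Manifold invariants and 2+1-TQFTs from finite ribbon categories}\label{S:Lyubashenko}

Our reference here is \cite{DGGPR22}, which builds on \cite{Ly95,KL01}. Let $\calB$ be a unimodular finite ribbon category with a non-zero m-trace $\rmt$. Its coend $\pi_U : U^* \otimes U \to \calL_\calB$ is a Hopf algebra, whose product and counit are given by \eqref{E:product} below. It has a non-zero two-sided integral $\Lambda : \one \to \calL_\calB$, unique up to scalar. An opening $D$ induces a morphism $f_D : \calL_\calB^{\otimes \ell} \otimes V \to V$. Evaluating the unknots of framing $\pm 1$ on $\Lambda$ gives scalars $\Delta_\pm$. If they are non-zero, we define $\calD$ and $\delta$ as above, and the \textit{renormalized Lyubashenko invariant} is
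\begin{equation}\label{E:Lyubashenko}
\rmL'_\calB(M,T) := \calD^{-1-\ell} \delta^{-\sgn(L)} \rmt_V \big( f_D \circ (\Lambda^{\otimes \ell} \otimes \id_V) \big),
\end{equation}
extended multiplicatively to disconnected manifolds. For modules over a ribbon Hopf algebra, this is the renormalized Hennings invariant of \cite{DGP18}.

The category $\calB$ is \textit{modular} if its transparent objects are direct sums of copies of $\one$. By \cite[Theorem 1.1]{S19}, this is equivalent to the non-degeneracy of the pairing $\varpi : \calL_\calB \otimes \calL_\calB \to \one$ defined by
\[
\varpi \circ (\pi_U \otimes \pi_W) = (\ev_U \otimes \ev_W) \circ (\id_{U^*} \otimes c^2_{U,W^*} \otimes \id_W).
\]
In that case, for a suitable scaling of $\rmt$, the universal construction extends $\rmL'_\calB$ to a symmetric monoidal functor $\rmV_\calB$, whose monoidal structure is disjoint union. Its cobordisms carry no cohomology class, but they carry \textit{bichrome graphs}, which may have red edges evaluated by means of $\Lambda$. We need two facts from \cite[Section 4]{DGGPR22}.
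\begin{enumerate}
\item[(L1)] A surface of genus $n$ with one point of color $V$ has state space $\Hom(\calL_\calB^{\otimes n} \otimes V,\one)^*$. For $n = 0$ and $V$ projective, balls containing a single coupon identify this space with $\Hom(\one,V)$.
\item[(L2)] The functor $\rmV_\calB$ is invariant under skein moves and linear in the colors of coupons. In a component containing a projective edge, a bichrome graph can be replaced by an ordinary ribbon graph without changing $\rmV_\calB$.
\end{enumerate}
The sphere with one point of color $P_\one$ is dualizable, and its state space is a line by (L1). So the suitable scaling of $\rmt$ is the one for which
\begin{equation}\label{E:normalization}
\rmL'_\calB(S^2 \times S^1, P_\one \times S^1) = 1.
\end{equation}

\subsection{Main results}

The following notion abstracts the forgetful functor from unrolled to small quantum groups.

\begin{definition}\label{D:reduction}
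A \textit{reduction} of an even relative pre-modular category $\calC$ is an exact linear ribbon functor $\Phi : \calC_0 \to \barC$, written $V \mapsto \bar{V}$, to a finite ribbon category, such that:
\begin{enumerate}
\item[(R1)] there is an isomorphism $\tau_k : \one \to \overline{\sigma(k)}$ for every $k \in Z$;
\item[(R2)] the maps $f \mapsto \bar{f} \circ (\tau_k \otimes \id_{\bar{V}})$ define isomorphisms
\[
\bigoplus_{k \in Z} \Hom(\sigma(k) \otimes V,W) \cong \Hom(\bar{V},\bar{W});
\]
\item[(R3)] $\bar{P}$ is projective whenever $P$ is, and every object of $\barC$ is a quotient of such a $\bar{P}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{T:criterion}
Every even relative pre-modular category $\calC$ admits a reduction. For any reduction, the following are equivalent:
\begin{enumerate}
\item $\calC$ is relative modular;
\item every transparent object of $\calC_0$ is a direct sum of objects $\sigma(k)$;
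\item $\barC$ is modular.
\end{enumerate}
\end{theorem}

Reductions are obtained by de-equivariantization. This is a known procedure, used for quantum groups in \cite{CGR20,GLO18,N21} and developed in general by Shimizu and Yadav \cite{SY26}, who also give a criterion for the result to be modular. What we add is the equivalence with (1). Geer, Patureau-Mirand, and Rupert \cite{GPR21} derived (1) from (2) under the further assumption that a modified S-matrix is invertible.

Next, let $\frakg$ be a simple complex Lie algebra with Cartan subalgebra $\frakh$, root lattice $\Lambda_R$, weight lattice $\Lambda_W$, and lacing number $d \in \{1,2,3\}$. Let $q = e^{2\pi i/p}$, and suppose that the order $r$ of $q^2$ satisfies $r > d$. Let $\calC^H$ be the category of weight modules over the unrolled quantum group, see Appendix \ref{A:quantum}. We choose a lattice $\Xi$ in one of two ways, at least one of which is always available:
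\begin{enumerate}
\item[(a)] $\Xi = \Lambda_R$, if $r$ is odd;
\item[(b)] $\Xi = \Lambda_W$, if $p$ is even, and if moreover $r$ is even when $d = 2$.
\end{enumerate}

\begin{theorem}\label{T:quantum}
The category $\calC^H$ is even relative modular, with
\[
G = \frakh^*/\Xi, \qquad Z = \{ \kappa \in \Xi \mid q^{2\langle \kappa,\lambda \rangle} = 1 \text{ for all } \lambda \in \Xi \}.
\]
If $p$ is odd and prime to $d$, the forgetful functor to modules over the small quantum group is a reduction.
\end{theorem}

For $p$ odd and prime to $d$, relative modularity is \cite[Theorem 1.3]{DGP20}. For $\mathfrak{sl}_2$ at even roots of unity, graded by $\frakh^*/\Lambda_R$, see \cite{BCGP16,D22}. The ribbon structure, generic semisimplicity, and M\"uger center of $\calC^H$ at general roots of unity were studied by Rupert \cite{R22}. For $\mathfrak{sl}_2$ in case (b), the reduction we construct is the category which \cite{CGR20} describes by a quasi-Hopf version of the restricted quantum group.

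In Section \ref{S:reductions} we equip every reduction with an m-trace $\bar{\rmt}$ and an integral $\bar{\Lambda}$, both induced by $\rmt$. These are the data used to define $\rmL'_{\barC}$. A bar over a neutral decoration means that $\Phi$ is applied to all colors.

\begin{theorem}\label{T:invariants}
Let $\calC$ be even and non-degenerate, and let $\barC$ be a reduction. Then $\calC$ and $\barC$ have the same coefficients $\Delta_\pm$, and we use the same $\calD$ for both. For every projective decoration $(T,\omega)$ of a closed 3-manifold $M$ we have
\[
\rmN_\calC(M,T,\omega) = \rmL'_{\barC}(M,\bar{T}_\omega),
\]
where $T_\omega \subset M$ is the $\calC_0$-colored graph constructed in Lemma \ref{L:neutral}. If $\omega = 0$, one can take $T_\omega = T$.
\end{theorem}

\begin{theorem}\label{T:TQFT}
Let $\calC$ be even and relative modular, and let $\barC$ be a reduction.
\begin{enumerate}
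\item On the category of neutral projective surfaces and cobordisms, there is a monoidal natural isomorphism
\[
\bbV_\calC(\bfSigma) \cong \rmV_{\barC}(\bar{\bfSigma}).
\]
\item To all projective surfaces $\bfSigma$ and projective cobordisms $\bfM$ between them, with arbitrary cohomology classes, one can assign neutral projective ones $\bfSigma^\circ$ and $\bfM^\circ$, with the same underlying manifolds, as follows. The operator $e_\bfSigma := \rmV_{\barC}\big(\overline{(\id_\bfSigma)^\circ}\big)$ is idempotent, and $\bbV_\calC$ is naturally isomorphic to the functor
\[
\bfSigma \mapsto \im e_\bfSigma, \qquad \bfM \mapsto \rmV_{\barC}(\overline{\bfM^\circ})|_{\im e_\bfSigma}.
\]
\end{enumerate}
\end{theorem}

In particular, the CGP state space of a neutral surface of genus $n$ with one point of projective color $V$ is $\Hom(\calL_{\barC}^{\otimes n} \otimes \bar{V},\one)^*$. The mapping class group acts on it through $\rmV_{\barC}$, whose representations are identified with Lyubashenko's in \cite{DGGPR23}.

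Theorem 1.4 of \cite{DGP20} is the case of Theorem \ref{T:invariants} in which $\calC = \calC^H$, $\omega = 0$, and $p$ is odd and prime to $d$ and to the determinant of the Cartan matrix. The closest later result is due to Geer, Ha, and Patureau-Mirand \cite{GHP22}. For unrolled quantum groups, they compute CGP invariants of closed manifolds, for all $\omega$, by a Hennings algorithm based on a family of algebras indexed by $G$. Proposition \ref{P:surgery} is a categorical counterpart of their formula, whereas Theorem \ref{T:invariants} evaluates a graph in the single category $\barC$. De Renzi, Martel, and Wang \cite{DMW24} construct TQFTs for connected cobordisms from similar Hopf-algebraic data, and they expect theories built with bichrome graphs to be larger than CGP TQFTs. For $\rmV_{\barC}$, Theorem \ref{T:TQFT} shows that there is no difference on projective surfaces, and Remark \ref{R:sharp} shows that there is one in general. The relation between $\rmV_{\barC}$ and the Kerler--Lyubashenko TQFT is established in \cite{D26}.

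Remark \ref{R:odd} extends Theorem \ref{T:invariants} to categories in which some $\sigma(k)$ has dimension $-1$. We do not compare TQFTs in that case.

\section{Reductions and relative modularity}\label{S:reductions}

The aim of this section is to prove Theorem \ref{T:criterion}. The main tool is an extension of Kirby colors to non-generic degrees. Throughout, $\calC$ is relative pre-modular, and it is even whenever a reduction is mentioned.

\subsection{Projective generators}

Given $g \in G$, choose $h$ such that $h$ and $g+h$ are generic, and a simple $V \in \calC_h$. Set
\[
\bfP_g := \bigoplus_{i \in I_{g+h}} V_i \otimes V^*.
\]
This object is projective. Every $W \in \calC_g$ is a quotient of $W \otimes V \otimes V^*$, and $W \otimes V$ is semisimple. Hence $W$ is a quotient of a finite direct sum of objects $\sigma(k) \otimes \bfP_g$. Moreover, since objects have finite length and $Z$ acts freely on simple objects, $\Hom(\sigma(k) \otimes W,W')$ vanishes for all but finitely many $k$.

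Let $\epsilon : P_\one \to \one$ be a projective cover. For $P$ projective, choose $s : P \otimes P^* \to P_\one$ with $\epsilon \circ s = \tev_P$. The axioms of an m-trace give
\begin{equation}\label{E:trace}
\rmt_P(f) = \rmt_{P_\one}\big( s \circ (f \otimes \id_{P^*}) \circ \coev_P \circ \epsilon \big).
\end{equation}
As $\rmt \neq 0$, there is $\eta : \one \to P_\one$ with $\rmt_{P_\one}(\eta \circ \epsilon) = 1$. So the indecomposable injective object $P_\one$ has socle $\one$. If $V$ is simple of generic degree, then $P_\one$ is a summand of $V \otimes V^*$. Therefore $\rmt_{V \otimes V^*} \neq 0$, and so $\rmd(V) \neq 0$.

\subsection{Reduction functors}

Given a reduction, we say that morphisms in the $k$-th summand of (R2) are \textit{homogeneous of degree $k$}. Those of degree 0 are the morphisms $\bar{f}$, and $\Phi$ is faithful. Degrees add under composition and tensor product, because $\tau_k \otimes \tau_l$ is proportional to $\tau_{k+l}$ and the braiding is natural.

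\begin{lemma}\label{L:reduction}
Let $\Phi$ be a reduction.
\begin{enumerate}
\item Up to isomorphism, the simple objects of $\barC$ are the $\bar{S}$ with $S$ simple, and its projective objects are the $\bar{P}$ with $P$ projective.
\item The category $\barC$ is unimodular. It has an m-trace $\bar{\rmt}$ which satisfies $\bar{\rmt}_{\bar{P}}(\bar{f}) = \rmt_P(f)$ and vanishes on homogeneous endomorphisms of non-zero degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S \in \calC_0$ be simple. By (R3), a non-zero subobject of $\bar{S}$ is the image of some $f : \bar{P} \to \bar{S}$. By (R2), we can write $f = \sum_{k \in J} (\tau_k^{-1} \otimes \id) \circ \bar{f}_k$ with non-zero $f_k : P \to \sigma(k) \otimes S$. These targets are simple and pairwise non-isomorphic, so $(f_k) : P \to \bigoplus_{k \in J} \sigma(k) \otimes S$ is an epimorphism. Hence so is $f$, and $\bar{S}$ is simple. Every simple object of $\barC$ is a composition factor of some $\bar{P}$, so it has this form. If $P_S$ is the projective cover of $S$, and $S'$ is simple, then $\Hom(\bar{P}_S,\bar{S}')$ is a line if $S'$ is in the orbit of $S$, and is zero otherwise. So $\bar{P}_S$ is the projective cover of $\bar{S}$, which proves (1).

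By (R2), the space $\Hom(\one,\bar{P}_\one)$ is spanned by $\bar{\eta}$, which has degree 0. Thus $\barC$ is unimodular. Formula \eqref{E:trace} holds for any m-trace on $\barC$, with $\bar{s}$ and $\bar{\epsilon}$ in place of $s$ and $\epsilon$. It shows that a non-zero m-trace can be normalized by $\bar{\rmt}(\bar{\eta} \circ \bar{\epsilon}) = 1$, and that it then has both properties in (2).
\end{proof}

In characteristic zero, the next statement essentially follows from \cite[Theorem C]{SY26}. We include a short proof, whose rigidity argument is in the spirit of \cite[Lemma 4.2]{EP24}.

\begin{proposition}\label{P:existence}
If $\calC$ is even, it admits a reduction.
\end{proposition}

\begin{proof}
The object $A := \bigoplus_{k \in Z} \sigma(k)$ is a transparent commutative algebra with trivial twist in the ind-completion $\Ind(\calC_0)$. Its modules form an abelian braided category with a twist and a right exact tensor product $\otimes_A$. The functor $\Phi := A \otimes -$ is exact and monoidal, and it preserves braiding and twist. Multiplication in $A$ gives (R1), and adjunction gives (R2). Adjunction also shows that $\Phi$ preserves projectives and that $\bar{\bfP}_0$ is a compact projective generator. Its endomorphism algebra is finite-dimensional by (R2). Hence the quotients of finite direct sums of copies of $\bar{\bfP}_0$ form a finite abelian category $\barC$. It is closed under $\otimes_A$ and satisfies (R3).

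The proof of Lemma \ref{L:reduction}(1) does not use rigidity of $\barC$. So its simple and projective objects lie in the image of $\Phi$, and they are dualizable, hence flat. Let $R_\bullet$ be a projective resolution of an object of $\barC$. Since its terms are flat, short exact sequences induce long exact sequences for $H_*(R_\bullet \otimes_A -)$. The higher homology vanishes on simple objects, so it vanishes on all objects by induction on length. Thus $\otimes_A$ is exact. It follows that the cokernel of a morphism $f$ between dualizable objects is dualizable, with dual $\ker f^*$, so $\barC$ is rigid. Finally, $\theta_{Y^*} = (\theta_Y)^*$ holds for $Y = \bar{P}$, and it passes to quotients by naturality.
\end{proof}

\subsection{Periodic coends and integrals}

We call a dinatural family of morphisms $j_U : U^* \otimes U \to Y$, indexed by $U \in \calC_g$, \textit{periodic} if for all $k \in Z$
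\[
j_{\sigma(k) \otimes U} = j_U \circ (\id_{U^*} \otimes \ev_{\sigma(k)} \otimes \id_U).
\]

\begin{lemma}\label{L:coend}
For every $g \in G$ there is a universal periodic family $\pi_U : U^* \otimes U \to \calL_g$, with $\calL_g \in \calC_0$, and $\pi_{\bfP_g}$ is an epimorphism. If $g$ is generic, then $\calL_g = \bigoplus_{i \in I_g} V_i^* \otimes V_i$. For any reduction, $\Phi(\calL_0)$ is the coend of $\barC$, with $\pi_{\bar{U}} = \Phi(\pi_U)$.
\end{lemma}

\begin{proof}
The universal family is a colimit, so it exists in $\Ind(\calC_0)$. By dinaturality, the image of $\pi_{U \oplus U'}$ is the sum of those of $\pi_U$ and $\pi_{U'}$, and the image of $\pi_U$ contains that of $\pi_{U'}$ whenever $U'$ is a quotient of $U$. Together with periodicity, this shows that $\pi_{\bfP_g}$ is an epimorphism, so $\calL_g \in \calC_0$. For generic $g$, a dinatural family can be prescribed freely on isomorphism classes of simple objects. As $Z$ acts freely, a periodic one can be prescribed freely on the $V_i$.

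By (R2), a family $\bar{U}^* \otimes \bar{U} \to Y$ indexed by $U \in \calC_0$ is dinatural for all morphisms of $\barC$ if and only if it is dinatural for all $\bar{f}$ and all $\tau_k \otimes \id_{\bar{U}}$. The latter condition is periodicity. The extension of $\Phi$ to ind-objects preserves colimits, so $\Phi(\calL_0)$ is the coend over the full subcategory of objects $\bar{U}$. This subcategory contains a projective generator, so it computes the coend of $\barC$ \cite[Proposition 5.1.7]{KL01}.
\end{proof}

Tensor products preserve colimits, so the universal property also holds in several variables and with parameters. We define $\varepsilon : \calL_g \to \one$ and $\mu : \calL_g \otimes \calL_h \to \calL_{g+h}$ by Lyubashenko's formulas
\begin{equation}\label{E:product}
\begin{split}
\varepsilon \circ \pi_U &= \ev_U, \\
\mu \circ (\pi_U \otimes \pi_V) &= \pi_{V \otimes U} \circ (\id_{U^*} \otimes c_{U,V^* \otimes V}) = \pi_{U \otimes V} \circ (c_{U^* \otimes U,V^*} \otimes \id_V).
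\end{split}
\end{equation}
The two expressions for $\mu$ agree by dinaturality with respect to $c_{U,V}$. The first is periodic in $V$ and the second in $U$, so $\mu$ is well defined. By naturality of the braiding, $\mu$ is associative and $\varepsilon \circ \mu = \varepsilon \otimes \varepsilon$. Each $\varepsilon$ is an epimorphism. For $\chi_S := \pi_S \circ \tcoev_S$, the two expressions give
\begin{equation}\label{E:central}
\mu \circ (\chi_S \otimes \pi_U) = \pi_{S \otimes U} \circ (\id_{U^*} \otimes \tcoev_S \otimes \id_U) = \mu \circ (\pi_U \otimes \chi_S).
\end{equation}
The following family plays the role of the integral of a Hopf group-coalgebra \cite{V02,GHP22}.

\begin{proposition}\label{P:integral}
There are non-zero morphisms $\Lambda_g : \one \to \calL_g$, for all $g \in G$, such that $\Lambda_a = \sum_{i \in I_a} \rmd(V_i) \chi_{V_i}$ for generic $a$, and such that for all $g,h \in G$
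\begin{equation}\label{E:integral}
\mu \circ (\Lambda_g \otimes \id_{\calL_h}) = \Lambda_{g+h} \circ \varepsilon = \mu \circ (\id_{\calL_h} \otimes \Lambda_g).
\end{equation}
\end{proposition}

\begin{proof}
We first prove \eqref{E:integral} when $g = a$ and $g+h = b$ are generic, following the proof of the handle slide property in \cite{CGP14}. Fix $U \in \calC_{b-a}$. For simple $S \in \calC_a$ and $S' \in \calC_b$, choose bases $x_\alpha$ of $\Hom(S',S \otimes U)$ and $x^\alpha$ of $\Hom(S \otimes U,S')$ which are dual with respect to $\rmt$. Set
\[
\phi(S,S') := \rmd(S) \rmd(S') \sum_\alpha \pi_{S'} \circ (x_\alpha^* \otimes x^\alpha) \circ (\id_{U^*} \otimes \tcoev_S \otimes \id_U).
\]
Semisimplicity gives $\id_{S \otimes U} = \sum_{S',\alpha} \rmd(S') \, x_\alpha \circ x^\alpha$, where $S'$ runs over isomorphism classes. By dinaturality and \eqref{E:central},
\[
\sum_{S'} \phi(S,S') = \rmd(S) \, \mu \circ (\chi_S \otimes \pi_U).
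\]
Now set
\[
y_\alpha := (x^\alpha \otimes \id_{U^*}) \circ (\id_S \otimes \coev_U), \qquad
y^\alpha := (\id_S \otimes \tev_U) \circ (x_\alpha \otimes \id_{U^*}).
\]
Since $y^\beta \circ y_\alpha = \ptr(x_\beta \circ x^\alpha)$, these are again dual bases, and $\id_{S' \otimes U^*} = \sum_{S,\alpha} \rmd(S) \, y_\alpha \circ y^\alpha$. The rotation
\[
u \mapsto (\id_{S'^* \otimes S'} \otimes \ev_U) \circ (\id_{S'^*} \otimes u \otimes \id_U) \circ (\tcoev_{S'} \otimes \id_{U^* \otimes U})
\]
sends $y_\alpha \circ y^\alpha$ to $(x_\alpha^* \otimes x^\alpha) \circ (\id \otimes \tcoev_S \otimes \id)$, and it sends the identity to $\tcoev_{S'} \circ \ev_U$. Therefore
\[
\sum_S \phi(S,S') = \rmd(S') \, \chi_{S'} \circ \ev_U.
\]
Tensoring both $S$ and $S'$ on the left with $\sigma(k)$ does not change $\phi$. Indeed, the sign $\dim \sigma(k)$ appears four times: in $\rmd(S)$, in $\rmd(S')$, in the dual basis, and in the loop created by periodicity of $\pi$. So we may sum $\phi$ over the diagonal $Z$-orbits of pairs $(S,S')$, and only finitely many terms are non-zero. Taking representatives with $S = V_i$, and then representatives with $S' = V_j$, we get $\mu \circ (\Lambda_a \otimes \pi_U) = \Lambda_b \circ \ev_U$. The other equality follows from \eqref{E:central}.

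Next, let $g$ be arbitrary. For generic $a$, set
\[
R_a := \mu \circ (\Lambda_a \otimes \id) = \mu \circ (\id \otimes \Lambda_a) : \calL_{g-a} \to \calL_g.
\]
Suppose that $b$ and $a+b-g$ are also generic. Insert $\Lambda_{a+b-g}$ in the middle of $\calL_{g-b} \otimes \calL_{g-a}$, and multiply in the two possible orders. The generic case gives
\[
\varepsilon \otimes R_a = R_b \otimes \varepsilon : \calL_{g-b} \otimes \calL_{g-a} \to \calL_g.
\]
Hence $R_a$ and $R_b$ vanish on the respective kernels of $\varepsilon$, and they induce the same morphism $\one \to \calL_g$. By the assumption on $X$, any two generic elements $a$ admit a common $b$. So there is a single $\Lambda_g$ with $R_a = \Lambda_g \circ \varepsilon$ for all generic $a$. It agrees with the previous one when $g$ is generic. On $\calL_{g-a} \otimes \calL_h$, associativity gives
\[
\mu \circ \big( (\Lambda_g \circ \varepsilon) \otimes \id \big) = \mu \circ (\Lambda_a \otimes \mu) = \Lambda_{g+h} \circ (\varepsilon \otimes \varepsilon).
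\]
Cancelling the epimorphism $\varepsilon \otimes \id$ proves the first equality in \eqref{E:integral}, and the second is symmetric. Finally, $\Lambda_a \neq 0$ for generic $a$ by Lemma \ref{L:coend}, so $\Lambda_g \neq 0$ for all $g$ by \eqref{E:integral}.
\end{proof}

By \eqref{E:central} and \eqref{E:integral}, for generic $a$ and $U \in \calC_{g-a}$ we have
\begin{equation}\label{E:slide}
\Lambda_g \circ \ev_U = \sum_{i \in I_a} \rmd(V_i) \, \pi_{V_i \otimes U} \circ (\id_{U^*} \otimes \tcoev_{V_i} \otimes \id_U).
\end{equation}
For any reduction, $\bar{\Lambda} := \Phi(\Lambda_0)$ is a non-zero two-sided integral of the coend of $\barC$.

\subsection{Proof of Theorem \ref{T:criterion}}

For $W \in \calC_0$, the morphisms
\[
e_{U,W} := (\ev_U \otimes \id_W) \circ (\id_{U^*} \otimes c^2_{U,W}) : U^* \otimes U \otimes W \to W
\]
are dinatural in $U \in \calC_h$, and they are periodic because $\psi(0,k) = 1$. Evaluating on $\Lambda_h$ gives an endomorphism $m_{h,W}$, natural in $W$. For generic $h$, it is the $\Omega_h$-colored meridian.

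\begin{lemma}\label{L:meridian}
The image $W^\natural$ of $m_{h,W}$ does not depend on $h \in G$, and it is transparent in $\calC_0$. If $W^\natural \cong \one$, then $m_{h,W}$ does not depend on $h$. If $W'$ is transparent in $\calC_0$, then $(W \otimes W')^\natural = W^\natural \otimes W'$.
\end{lemma}

\begin{proof}
Let $a$ be generic and let $U \in \calC_{h-a}$ be non-zero. We have
\[
c^2_{V_i \otimes U,W} = (\id \otimes c_{W,U}) \circ (c^2_{V_i,W} \otimes \id_U) \circ (\id \otimes c_{U,W}).
\]
Closing the $V_i$-strand and using \eqref{E:slide}, we obtain
\[
\id_U \otimes m_{h,W} = c^2_{U,W} \circ (\id_U \otimes m_{a,W}).
\]
Since $c^2$ is a natural isomorphism, $m_{h,W}$ and $m_{a,W}$ have the same image. They are equal if this image is $\one$. The case $h = a$ says that the image is transparent in $\calC_0$. For the last claim, $e_{U,W \otimes W'} = e_{U,W} \otimes \id_{W'}$ for all $U \in \calC_0$, so $m_{0,W \otimes W'} = m_{0,W} \otimes \id_{W'}$.
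\end{proof}

\begin{proof}[Proof of Theorem \ref{T:criterion}]
Existence is Proposition \ref{P:existence}. Fix a generic $g$ and $i \in I_g$. For every $W \in \calC_0$, the object $V_i^* \otimes W$ is semisimple, so
\begin{equation}\label{E:sum}
V_i \otimes V_i^* \otimes W \text{ is a direct sum of objects } V_i \otimes V_j^* \otimes \sigma(k) \text{ with } j \in I_g.
\end{equation}

(1) $\Rightarrow$ (2). By \eqref{E:relmod}, $(V_i \otimes V_j^*)^\natural$ is $\one$ for $i = j$ and zero otherwise. If $W$ is transparent, Lemma \ref{L:meridian} gives $W \cong (V_i \otimes V_i^* \otimes W)^\natural$. By \eqref{E:sum}, this is a direct sum of objects $\sigma(k)$.

(2) $\Rightarrow$ (3). Set $\nu_W := e_{\bfP_0,W} - \ev_{\bfP_0} \otimes \id_W$. This morphism is natural in $W$, and it vanishes exactly when $W$ is transparent in $\calC_0$. Let $Y \in \barC$ be transparent, and choose an epimorphism $\bar{P} \to Y$. By naturality, the cokernel $P'$ of $\nu_P$ is transparent, and $\bar{P} \to Y$ factors through $\bar{P}'$. By (2), $\bar{P}'$ is a direct sum of copies of $\one$, and hence so is $Y$.

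(3) $\Rightarrow$ (2). If $W$ is transparent in $\calC_0$, then $\bar{W}$ is transparent by (R3), so it is a direct sum of copies of $\one$. A homogeneous basis of $\Hom(\one,\bar{W})$ defines a morphism $\bigoplus_j \sigma(k_j) \to W$ whose image under $\Phi$ is invertible. It is invertible because $\Phi$ is exact and faithful.

(2) and (3) $\Rightarrow$ (1). By Lemma \ref{L:meridian}, every $W^\natural$ is a direct sum of objects $\sigma(k)$. The spaces of morphisms between $V_i \otimes V_j^*$ and $\sigma(k)$, in either direction, are lines if $i = j$ and $k = 0$, and vanish otherwise. Hence
\[
m_{h,V_i \otimes V_j^*} = \delta_{ij} \, z_i \cdot \coev_{V_i} \circ \tev_{V_i}
\]
for a scalar $z_i$ which does not depend on $h$. Moreover $V_i \otimes V_i^* = P_\one \oplus Q$, where $Q$ has no non-zero morphism to any $\sigma(k)$, so $m_{0,Q} = 0$. Taking m-traces gives
\begin{equation}\label{E:zeta}
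z_i \, \rmd(V_i) = \rmt_{P_\one}(m_{0,P_\one}) =: \zeta.
\end{equation}
This scalar depends on neither $g$ nor $i$, so \eqref{E:relmod} holds, and it remains to show $\zeta \neq 0$. Suppose $\zeta = 0$. A projective $P \in \calC_0$ is a summand of $V_i \otimes V_i^* \otimes P$, so $m_{0,P} = 0$ by \eqref{E:sum}. Taking $P = \bfP_0^*$ gives $\varpi \circ (\bar{\Lambda} \otimes \pi_{\bar{\bfP}_0}) = 0$. But $\pi_{\bar{\bfP}_0}$ is an epimorphism and $\varpi$ is non-degenerate, so $\bar{\Lambda} = 0$. This contradicts Proposition \ref{P:integral}.
\end{proof}

\section{Quantum groups at odd and even roots of unity}

We now deduce Theorem \ref{T:quantum} from Theorem \ref{T:criterion}, using the notation and the facts (Q1)--(Q3) of Appendix \ref{A:quantum}. The category $\calC^H$ is graded by $G = \frakh^*/\Xi$ through weights. We set
\[
X := \{ [\lambda] \in G \mid 2\langle \lambda,\alpha \rangle \in \Z \text{ for some root } \alpha \}.
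\]
This is the image of a countable union of affine hyperplanes, so finitely many of its translates cannot cover $G$.

\subsection{Unrolled quantum groups}

The arguments in the next proof are standard, see \cite{GP18,R22}. We give them because the pivotal element depends on the orders $r_\alpha$, which need not be all equal.

\begin{lemma}\label{L:ribbon}
For generic $g$, the category $\calC^H_g$ is semisimple. The pivotal element $K_\beta^{-1}$ makes $\calC^H$ a unimodular ribbon category.
\end{lemma}

\begin{proof}
By (Q3), the simple objects of generic degree are the Verma modules $M_\lambda$. Comparing dimensions shows that $M_\lambda$ is also the lowest weight Verma module of lowest weight $\lambda - \beta$. Consider an extension $0 \to M_{\lambda'} \to W \to M_\lambda \to 0$. If $\lambda' - \lambda$ is not a non-zero sum of positive roots, no $\lambda + \alpha_i$ is a weight of $W$, and lifting the highest weight vector splits the extension. Otherwise no $\lambda - \beta - \alpha_i$ is a weight of $W$, and lifting the lowest weight vector splits it. So generic degrees are semisimple. If $V$ is simple of generic degree, the epimorphisms $W \otimes V \otimes V^* \to W$ show that $\calC^H$ has enough projectives.

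The simple reflection $s_i$ permutes the positive roots other than $\alpha_i$, preserving $r_\alpha$. Hence
\begin{equation}\label{E:beta}
\langle \beta,\alpha_i \rangle = (r_i - 1) \langle \alpha_i,\alpha_i \rangle.
\end{equation}
So $q^{-\langle \beta,\alpha_i \rangle} = q^{\langle \alpha_i,\alpha_i \rangle}$, and conjugation by $K_\beta^{-1}$ is the square of the antipode. Evaluation on a highest weight vector shows that $\theta_V := \ptr(c_{V,V})$ acts on a module of highest weight $\lambda$ by $q^{\langle \lambda,\lambda - \beta \rangle}$. In generic degrees $M_\lambda^* \cong M_{\beta - \lambda}$, so $\theta_{V^*} = (\theta_V)^*$ there, which means that the left and right twists agree. Their ratio is a monoidal automorphism of the identity functor. Every homogeneous $W$ admits a non-zero $V$ such that $V$ and $V \otimes W$ have generic degrees, so this ratio is the identity on $W$. Thus $\calC^H$ is ribbon.

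Let $I$ be the injective hull of $\one$, and let $S$ be its simple quotient. Take simple objects $V,V'$ of the same generic degree. The multiplicity of $I$ in the projective object $V' \otimes V^*$ equals both $\dim \Hom(\one,V' \otimes V^*)$ and $\dim \Hom(V' \otimes V^*,S)$. So $\dim \Hom(V,V') = \dim \Hom(V',S \otimes V)$, and $S \otimes V \cong V$. Comparing characters gives $S = \one$.
\end{proof}

\begin{lemma}\label{L:lattice}
The category $\calC^H$ is even relative pre-modular.
\end{lemma}

\begin{proof}
Lemma \ref{L:ribbon} provides an m-trace. For $\kappa \in Z$ we have $q^{2\langle \kappa,\alpha_i \rangle} = 1$, so there is a one-dimensional module $\sigma(\kappa)$ of weight $\kappa$. The group $Z$ has finite index in $\Xi$, it acts freely on highest weights, and $\psi([\lambda],\kappa) = q^{2\langle \lambda,\kappa \rangle}$. The dimension of $\sigma(\kappa)$ is $q^{-\langle \beta,\kappa \rangle}$ and its twist is $q^{\langle \kappa,\kappa - \beta \rangle}$. By Remark \ref{R:even}, it suffices to prove
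\[
q^{\langle \kappa,\kappa \rangle} = q^{\langle \beta,\kappa \rangle} = 1.
\]

In case (a), both exponents are multiples of $r$ by definition of $Z$. They are even because $\Lambda_R$ is an even lattice and because of \eqref{E:beta}. As $r$ is odd, they are multiples of $2r$, and hence of $p$.

In case (b) we have $p = 2r$. Write $\kappa = \sum_i c_i \alpha_i$. Pairing with the fundamental weights gives $d_i c_i \in r\Z$. If $d \leq 2$, then $d_i$ divides $r$, so $c_i \in r_i\Z$. If $d = 3$, then $\Lambda_W = \Lambda_R$, so $c_i$ is an integer, and again $c_i \in r_i\Z$. Thus $Z$ is generated by the elements $r_i\alpha_i$. Both expressions are characters of $Z$, and they are trivial on these generators by \eqref{E:beta} and the definition of $r_i$.
\end{proof}

\subsection{Proof of Theorem \ref{T:quantum}}

\begin{proof}
We check condition (2) of Theorem \ref{T:criterion}, using the argument of \cite[Lemma 2.3]{DGP20}. Let $W$ be transparent in $\calC^H_0$, let $w \in W$ be a weight vector, and let $v$ be the highest weight vector of $M_0$. By (Q2), $c^2_{M_0,W}(v \otimes w)$ is a linear combination of all the $f_a v \otimes e_a w$, with non-zero coefficients. The vectors $f_a v$ are linearly independent, so $E_i w = 0$ for all $i$. Using the lowest weight Verma module instead, we get $F_i w = 0$. So $W$ is a direct sum of one-dimensional modules. If one of them has weight $\kappa$, its double braiding with $M_\lambda$ is $q^{2\langle \kappa,\lambda \rangle}$ for all $\lambda \in \Xi$, and hence $\kappa \in Z$. Therefore $\calC^H$ is relative modular.

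Now let $p$ be odd and prime to $d$. Then $Z = \Lambda_R \cap p\Lambda_W$ is the radical of the bicharacter $q^{\langle \cdot,\cdot \rangle}$ of $\Lambda_R$. The forgetful functor is exact and satisfies (R1), and it is ribbon by \cite[Lemma 2.8]{DGP20}. An intertwiner $\bar{V} \to \bar{W}$ is a sum of linear maps which shift weights by elements $\kappa \in \Lambda_R$. Each of them commutes with $E_i$, $F_i$, and $K_i$. Commutation with the $K_i$ forces $\kappa \in Z$, which proves (R2).

For $\lambda \in \Lambda_R$, let $Q_\lambda$ be the module induced from the character of $U^0$ of weight $\lambda$. It represents the functor taking the $\lambda$-weight space. So the projective objects of $\calC^H_0$ are the summands of direct sums of modules $Q_\lambda$. Every character of $\Lambda_R/Z$ has the form $q^{\langle \lambda,\cdot \rangle}$. Hence the regular representation of the small quantum group is $\bigoplus_{[\lambda] \in \Lambda_R/Z} \bar{Q}_\lambda$, which proves (R3).
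\end{proof}

\section{Equality of 3-manifold invariants}

We prove Theorem \ref{T:invariants} in two steps. The integrals $\Lambda_g$ remove the need for computable presentations, and skein moves remove the cohomology class. In this section $\calC$ is non-degenerate.

\subsection{Arbitrary surgery presentations}

Let $(M,T,\omega)$ be closed, connected, and projective. Let $L$ be any surgery presentation of $M$, and let $D$ be an opening of $L \cup T$.

The family $F(D;U_1,\ldots,U_\ell)$, for $U_j \in \calC_{g_j}$, is periodic in each variable. Indeed, $\tcoev_{\sigma(k)}$ is invertible, so the claim is that adding a $\sigma(k)$-colored knot along the framing longitude $l_j$ of $L_j$ multiplies the value by $\dim \sigma(k)$. By Definition \ref{D:premodular}, this knot can be unlinked, unknotted, and untwisted at the cost of a factor $\psi(\langle \omega,l_j \rangle,k)$. This factor is 1 because $l_j$ bounds a disc in $M \smallsetminus T$. We obtain a morphism
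\[
f_D : \calL_{g_1} \otimes \cdots \otimes \calL_{g_\ell} \otimes V \to V.
\]

\begin{proposition}\label{P:surgery}
For every surgery presentation, computable or not,
\[
\rmN_\calC(M,T,\omega) = \calD^{-1-\ell} \delta^{-\sgn(L)} \rmt_V \big( f_D \circ (\Lambda_{g_1} \otimes \cdots \otimes \Lambda_{g_\ell} \otimes \id_V) \big).
\]
\end{proposition}

\begin{proof}
Choose a generic $a$ such that all $g_j - a$ are generic, and simple objects $U_j \in \calC_{g_j - a}$. Stabilizing the edge $e$ by each $U_j$ gives a graph $T_1$ and a section $s$ of $\ev_{U_1} \otimes \cdots \otimes \ev_{U_\ell} \otimes \id_V$. Write $b_{i,j} := \id_{U_j^*} \otimes \tcoev_{V_i} \otimes \id_{U_j}$. By \eqref{E:slide}, the endomorphism of $V$ in the statement equals
\begin{equation}\label{E:expanded}
\sum_{i_1,\ldots,i_\ell \in I_a} \Big( \prod_j \rmd(V_{i_j}) \Big) F(D;V_{i_1} \otimes U_1,\ldots,V_{i_\ell} \otimes U_\ell) \circ \Big( \bigotimes_j b_{i_j,j} \otimes \id_V \Big) \circ s.
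\end{equation}
This is the value of a diagram of $L \cup T_2$, cut along $e$, in which every $L_j$ has color $\Omega_a$. Here $T_2$ is obtained from $T_1$ by sliding the $U_j$-colored cap over $L_j$, for each $j$.

Such a slide is an isotopy in $M$ across the disc bounded by $l_j$. So $(T,\omega) \approx (T_2,\omega_2)$ for some class $\omega_2$. A loop encircling both $L_j$ and the parallel $U_j$-strand avoids this isotopy, so $\omega_2$ takes the value $g_j$ on it. Hence $\omega_2$ takes the value $a$ on the meridian of $L_j$. Thus $L$ is computable for $(T_2,\omega_2)$, and \eqref{E:CGP} gives the result.
\end{proof}

\subsection{Trading cohomology classes for graphs}

We first describe a simple use of skein moves. Let $\Gamma$ be a graph embedded in a connected cobordism $M$, meeting $\partial M$ in the marked points. Its edges which touch $\partial M$ are called \textit{legs}. A regular neighborhood $N$ of $\Gamma$ consists of balls around inner vertices and tubes around edges. Suppose that a ribbon graph $T \subset N$ meets the tube of each leg in that leg only, and that some projective edge runs through a tube. Then we can fuse the strands crossing the middle disc of each remaining tube into one edge, colored by their tensor product, and replace what is left near each vertex with a single coupon. We call this \textit{contraction onto $\Gamma$}.

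The next lemma replaces a 2-cycle dual to $\omega$ by a network of edges. The idea is related to the description of surface defects by networks of algebras in semisimple theories \cite{CRS19}.

\begin{lemma}\label{L:neutral}
Let $(M,T,\omega,n)$ be a projective cobordism between neutral, possibly empty, surfaces. There is a $\calC_0$-colored graph $T_\omega \subset M$, with a projective edge in each component, such that $(M,T,\omega,n) \approx (M,T_\omega,0,n)$.
\end{lemma}

\begin{proof}
We may assume $M$ is connected. Write it as the union of a submanifold $M_0$ and a collar of $\partial M$ in which $T$ consists of vertical legs. Triangulate $M_0$ so that $T \cap M_0$, with its coupons shrunk to points, lies in the 1-skeleton. Let $\Gamma$ be the union of the 1-skeleton and the legs, and let $N$ be a thin regular neighborhood of $\Gamma$.

The class $\omega$ restricts to zero on the boundary, and each boundary component has exactly one base point. So $\omega$ lifts to
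\[
H^1(M \smallsetminus T,\partial M \smallsetminus T;G) \cong H_2(M,T;G) \cong H_2(M_0,T \cap M_0;G),
\]
where the first isomorphism is Lefschetz duality. Represent a lift by a simplicial chain $\sum_C h_C \, C$, where $C$ runs over the triangles, with fixed orientations. Then
\[
\langle \omega,\gamma \rangle = \sum_C (\gamma \cdot C) \, h_C
\]
for every 1-cycle $\gamma$ of $M \smallsetminus N$ relative to the base points.

In the interior of each triangle $C$, choose a disc $C'$ which contains $C \smallsetminus N$ and whose boundary lies in the interior of $N$. These discs are disjoint from each other and from $T$. For each $C$, perform the following operations. Stabilize a projective edge by a non-zero homogeneous object $U_C$. Drag the new cap to $\partial C'$ inside $N$, avoiding all the discs and the tubes of the legs. Finally, isotope the cap across $C'$, so that it runs along $\partial C'$.

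The first two operations do not affect the class on $M \smallsetminus N$. The last one carries $\gamma$ to a cycle which differs from $\gamma$ by one meridian of the $U_C$-edge for each intersection with $C'$. It therefore changes the value of the class on $\gamma$ by $\pm(\gamma \cdot C) \deg U_C$, with a sign that does not depend on $\gamma$. We choose $\deg U_C = \mp h_C$.

After treating all triangles, we have a graph contained in $N$ whose class vanishes on $M \smallsetminus N$, relative to the base points. In particular, it vanishes on the meridian of each tube, so the strands crossing the middle disc have total degree zero. Let $T_\omega$ be the contraction of this graph onto $\Gamma$. It is $\calC_0$-colored and has a projective edge. Its class is zero because $M \smallsetminus N \hookrightarrow M \smallsetminus \Gamma$ is a homotopy equivalence.
\end{proof}

\subsection{Proof of Theorem \ref{T:invariants}}

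\begin{proof}
Let $\bar{\Delta}_\pm$ be the coefficients of $\barC$. By Lemma \ref{L:coend}, they are the values on $\Lambda_0$ of the unknots of framing $\pm 1$. Apply Proposition \ref{P:surgery} to the closure of $\eta \circ \epsilon$ in $S^3$, first with the empty presentation and then with a split unknot of framing $\pm 1$. We get $\calD^{-1} = \calD^{-2} \delta^{\mp 1} \bar{\Delta}_\pm$. Hence $\bar{\Delta}_\pm = \calD \delta^{\pm 1} = \Delta_\pm$.

By Lemma \ref{L:neutral}, we may now assume $\omega = 0$, and we may also assume $M$ is connected. Then all $g_j$ vanish. Since $\Phi$ is ribbon, Lemma \ref{L:coend} shows that $\Phi(f_D)$ is the morphism associated with $\bar{D}$ in Subsection \ref{S:Lyubashenko}. We have $\Phi(\Lambda_0) = \bar{\Lambda}$ by definition, and $\bar{\rmt} \circ \Phi = \rmt$ by Lemma \ref{L:reduction}. So the formula of Proposition \ref{P:surgery} coincides with \eqref{E:Lyubashenko}.
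\end{proof}

\begin{remark}\label{R:odd}
If some $\sigma(k)$ has dimension $-1$, replace $Z$ by the kernel of $k \mapsto \dim \sigma(k)$, which has index 2. By Remark \ref{R:even}, this makes $\calC$ even relative pre-modular. By periodicity, the contribution of each Kirby-colored surgery component doubles, and so do $\Delta_\pm$ and $\calD$. Formula \eqref{E:CGP} is thus divided by 2. For a reduction of the new structure, the original invariant is $\rmN_\calC(M,T,\omega) = 2\,\rmL'_{\barC}(M,\bar{T}_\omega)$.
\end{remark}

\section{Isomorphism of TQFTs}

The two universal constructions use different sets of cobordisms, so Theorem \ref{T:TQFT} is not a formal consequence of Theorem \ref{T:invariants}. We prove it by grading the state spaces of $\barC$. In this section $\calC$ is even and relative modular, so $\barC$ is modular. By \eqref{E:zeta},
\[
\rmL'_{\barC}(S^2 \times S^1,\bar{P}_\one \times S^1) = \calD^{-2} \rmt_{P_\one}(m_{0,P_\one}) = \frac{\zeta}{\Delta_+\Delta_-} = 1.
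\]
Thus $\bar{\rmt}$ has the normalization \eqref{E:normalization}, and $\rmV_{\barC}$ extends the invariant of Theorem \ref{T:invariants}.

\subsection{Homogeneous cobordisms}

Let $\bfSigma$ and $\bfSigma'$ be neutral projective surfaces, possibly empty. We call a cobordism $\bar{\bfSigma} \to \bar{\bfSigma}'$ \textit{homogeneous} if the following conditions hold. It has no red edges. Every edge is colored by $\bar{V}$ for a specified $V \in \calC_0$, which agrees with the given one at the boundary. Some of these $V$ is projective in each component. Every coupon is homogeneous. The \textit{degree} of such a cobordism is the sum of the degrees of its coupons.

\begin{lemma}\label{L:homogeneous}
After applying $\rmV_{\barC}$, the following statements hold.
\begin{enumerate}
\item Every cobordism $\bar{\bfSigma} \to \bar{\bfSigma}'$ is a linear combination of homogeneous ones.
\item A homogeneous cobordism of degree zero is a multiple of $\bar{\bfM}$ for some neutral projective $\bfM : \bfSigma \to \bfSigma'$.
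\item A closed homogeneous cobordism of non-zero degree is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Closed components contribute scalars, and every other component contains a projective edge. By (L2), we can remove all red edges. In each component, choose a connected graph $\Gamma$ which contains the ribbon graph and has short legs. Isotope a projective edge inside a neighborhood of $\Gamma$ until it runs through every tube other than those of the legs, and contract onto $\Gamma$. All inner edges are now projective. By Lemma \ref{L:reduction}, we may take their colors to be of the form $\bar{P}$. It remains to expand each coupon into homogeneous components.

(2) We first make the cobordism connected, if it is non-empty. For $V$ projective, $\epsilon \otimes \id_V$ has a section and $\eta \otimes \id_V$ has a retraction. So, given two components, we can create a univalent coupon $\bar{\epsilon}$ in the first and a univalent coupon $\bar{\eta}$ in the second, without changing the degree. Small balls around these coupons define a vector in the state space of a pair of spheres. By (L1) and monoidality, this space is a line. The cylinder $S^2 \times [0,1]$ with one $\bar{P}_\one$-colored strand defines another vector in it. That vector is non-zero, since it is the coevaluation of a non-zero dualizable space. We can therefore replace the two balls by a multiple of the cylinder. This joins the two components and preserves the degree.

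Now write each coupon as $\bar{f}_j \circ (\tau_{k_j} \otimes \id)$, and drag all the univalent coupons $\tau_{k_j}$ into a single ball. Their tensor product has degree $\sum_j k_j = 0$, so it is the image of a morphism of $\calC_0$. The whole graph is now the image of a $\calC_0$-colored one.

(3) Some component has degree $k \neq 0$. Its invariant is a multiple of the m-trace of the endomorphism in \eqref{E:Lyubashenko}. Apply $\Phi$ to \eqref{E:slide} with $g = 0$. This expresses the endomorphism by the analogue of \eqref{E:expanded} in $\barC$, with surgery arcs colored by $\overline{V_i \otimes U_j}$, and with $\bar{b}_{i,j}$ and $\bar{s}$ of degree zero. So it is homogeneous of degree $k$, and its m-trace vanishes by Lemma \ref{L:reduction}.
\end{proof}

Let $\rmV^k_{\barC}(\bar{\bfSigma})$ be the subspace spanned by homogeneous cobordisms $\varnothing \to \bar{\bfSigma}$ of degree $k$.

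\begin{proposition}\label{P:degree_zero}
If $\bfSigma$ is neutral and projective, then $\rmV_{\barC}(\bar{\bfSigma}) = \bigoplus_{k \in Z} \rmV^k_{\barC}(\bar{\bfSigma})$. The rule $[\bfM] \mapsto [\bar{\bfM}]$, for neutral projective $\bfM$, defines an isomorphism
\[
\varphi_\bfSigma : \rmV_\calC(\bfSigma) \to \rmV^0_{\barC}(\bar{\bfSigma}),
\]
which is natural with respect to neutral projective cobordisms.
\end{proposition}

\begin{proof}
By Lemma \ref{L:homogeneous}(1), the subspaces $\rmV^k_{\barC}(\bar{\bfSigma})$ span the state space, and homogeneous cobordisms $\bar{\bfSigma} \to \varnothing$ separate its vectors. By (3), a vector of degree $k$ pairs to zero with all of these except possibly those of degree $-k$. So the sum is direct. By (2), the space $\rmV^0_{\barC}(\bar{\bfSigma})$ is spanned by the vectors $[\bar{\bfM}]$, and a linear combination $\sum_j a_j [\bar{\bfM}_j]$ vanishes if and only if
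\[
\sum_j a_j \, \rmL'_{\barC}(\bar{\bfM}' \circ \bar{\bfM}_j) = 0
\]
for all neutral projective $\bfM' : \bfSigma \to \varnothing$.

On the CGP side, consider a cobordism $\varnothing \to \bfSigma$ or $\bfSigma \to \varnothing$. Its closed components contribute scalars, and what remains is projective because $\bfSigma$ is. By Lemma \ref{L:neutral}, it can be taken to be neutral. So $\rmV_\calC(\bfSigma)$ has the same generators, and its relations are given by the same condition with $\rmN_\calC(\bfM' \circ \bfM_j)$ in place of $\rmL'_{\barC}(\bar{\bfM}' \circ \bar{\bfM}_j)$. These scalars agree by Theorem \ref{T:invariants}. Naturality is clear on generators.
\end{proof}

\subsection{Surfaces with arbitrary cohomology classes}

\begin{lemma}\label{L:retract}
For every projective surface $\bfSigma$ there are a neutral projective decoration $\bfSigma^\circ$ of the same surface, and decorated cylinders $\mathbf{A}_\bfSigma : \bfSigma \to \bfSigma^\circ$ and $\mathbf{B}_\bfSigma : \bfSigma^\circ \to \bfSigma$, such that $\mathbf{B}_\bfSigma \circ \mathbf{A}_\bfSigma \approx \id_\bfSigma$.
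\end{lemma}

\begin{proof}
We keep the Lagrangian fixed, use zero defects, and treat each component $\Sigma$ separately. Let $\vartheta$ be its class and $b$ its base point. Choose a disc $B$ which contains all marked points but not $b$. Choose loops $C_j$ based in $B$ which avoid $b$ and form a basis of $H_1(\Sigma)$. There are $h_j \in G$ such that $\langle \vartheta,\gamma \rangle = \sum_j (\gamma \cdot C_j) h_j$ for all cycles $\gamma$ in $\Sigma \smallsetminus B$.

We build the graph of $\mathbf{A}_\bfSigma$ from the bottom up. For each $j$, insert a section $V \to U_j^* \otimes U_j \otimes V$ of $\ev_{U_j} \otimes \id_V$ on a projective strand, and let the $U_j$-strand travel once along $C_j$ as it rises. At the top, merge all strands over $B$ into a single projective one with an identity coupon. Each step is a braid or a degree-preserving coupon. So $\vartheta$ extends uniquely to a compatible class which vanishes on $\{b\} \times [0,1]$.

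The $U_j$-strand crosses $\gamma \times [0,1]$ algebraically $\pm\gamma \cdot C_j$ times. Choosing $\deg U_j = \pm h_j$ with the appropriate sign, we make the class at the top vanish on $\Sigma \smallsetminus B$. There is only one marked point at the top, so this decoration is neutral.

The cylinder $\mathbf{B}_\bfSigma$ undoes these steps in reverse order, using $\ev_{U_j} \otimes \id_V$ to undo each section. In the composite, the steps cancel in pairs by isotopies and skein moves which avoid $\{b\} \times [0,1]$.
\end{proof}

\subsection{Proof of Theorem \ref{T:TQFT}}

\begin{proof}
(1) By (L1) and (R2),
\[
\rmV_{\barC}(\bar{\bfS}_{-k}) \cong \bigoplus_{l \in Z} \Hom(\sigma(l),V_0 \otimes \sigma(-k) \otimes V_0^*).
\]
Since $Z$ acts freely on simple objects, this is a line of degree $-k$. Choose a generator $w_k$. The monoidal structure of $\rmV_{\barC}$ is disjoint union, so it respects degrees. Proposition \ref{P:degree_zero} therefore gives natural isomorphisms
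\[
\rmV_\calC(\bfSigma \sqcup \bfS_{-k}) \cong \rmV^0_{\barC}(\bar{\bfSigma} \sqcup \bar{\bfS}_{-k}) = \rmV^k_{\barC}(\bar{\bfSigma}) \otimes \Bbbk w_k \cong \rmV^k_{\barC}(\bar{\bfSigma}).
\]
Their direct sum is a natural isomorphism $\iota_\bfSigma : \bbV_\calC(\bfSigma) \to \rmV_{\barC}(\bar{\bfSigma})$.

By Lemma \ref{L:neutral}, the morphism $\bfS_{-k} \sqcup \bfS_{-l} \to \bfS_{-k-l}$ which defines the monoidal structure of $\bbV_\calC$ can be taken to be neutral. Its image sends $w_k \otimes w_l$ to $\xi(k,l) w_{k+l}$ for some scalar $\xi(k,l)$. Writing both monoidal structures as products, we get
\[
\iota(v \cdot v') = \xi(k,l) \, \iota(v) \cdot \iota(v')
\]
for $v$ and $v'$ of degrees $k$ and $l$. Both structures are invertible, associative, and symmetric, and every degree $k$ occurs, for instance for $\bfS_k$. So $\xi$ is a symmetric 2-cocycle of $Z$ with values in $\Bbbk^*$. Since $\Bbbk^*$ is divisible, $\xi$ is a coboundary. Rescaling the vectors $w_k$ makes $\iota$ monoidal.

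(2) For $\bfM : \bfSigma \to \bfSigma'$, let $\bfM^\circ$ be obtained by applying Lemma \ref{L:neutral} to $\mathbf{A}_{\bfSigma'} \circ \bfM \circ \mathbf{B}_\bfSigma$. By (1), the isomorphism $\iota$ identifies $\rmV_{\barC}(\overline{\bfM^\circ})$ with $\bbV_\calC(\mathbf{A}_{\bfSigma'} \circ \bfM \circ \mathbf{B}_\bfSigma)$. Since $\bbV_\calC(\mathbf{B}_\bfSigma \circ \mathbf{A}_\bfSigma) = \id$, the operator $e_\bfSigma$ is idempotent, and $\iota_{\bfSigma^\circ} \circ \bbV_\calC(\mathbf{A}_\bfSigma)$ is an isomorphism from $\bbV_\calC(\bfSigma)$ onto its image. For the same reason, these isomorphisms intertwine $\bbV_\calC(\bfM)$ with $\rmV_{\barC}(\overline{\bfM^\circ})$.
\end{proof}

\begin{remark}\label{R:sharp}
Part (1) fails for general neutral surfaces. Suppose $\calC$ is not semisimple, and let $\bfSigma$ be a sphere with one point of color $\sigma(k)$, where $k \neq 0$. By (L1), $\rmV_{\barC}(\bar{\bfSigma})$ is a line. We claim that $\bbV_\calC(\bfSigma) = 0$.

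Consider a composite $\bfM' \circ \bfM$ of closed type, where $\bfM : \varnothing \to \bfSigma \sqcup \bfS_{-l}$. After a generic stabilization inside $\bfM$, if necessary, the component of $\bfM$ adjacent to $\bfSigma$ contains a projective edge, so Proposition \ref{P:surgery} applies. If $\bfSigma$ separates, the other side contributes a morphism $\one \to \sigma(\pm k)$, which is zero. If it does not, there is a surgery presentation with a 0-framed meridian of the $\sigma(k)$-edge as a component. This component contributes $m_{h,\sigma(k)}$ for some $h$. For generic $a$, the endomorphism $m_{a,\sigma(k)}$ is a multiple of $\sum_{i \in I_a} \rmd(V_i) \dim V_i$. This is zero, because a projective object of non-zero dimension would make $\one$ projective. So $m_{h,\sigma(k)} = 0$ by Lemma \ref{L:meridian}. In both cases $\rmN_\calC(\bfM' \circ \bfM) = 0$.
\end{remark}

\appendix

\section{Quantum groups}\label{A:quantum}

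Let $\alpha_i$ be the simple roots of $\frakg$, and let $(a_{ij})$ be its Cartan matrix. We normalize the invariant form on $\frakh^*$ by $\langle \alpha_i,\alpha_j \rangle = d_i a_{ij}$, with $d_i = 1$ for short roots, so that $d = \max_i d_i$. For $z \in \C$ we write $q^z := e^{2\pi i z/p}$. For a root $\alpha$, let $r_\alpha$ be the order of $q^{\langle \alpha,\alpha \rangle}$, and set
\[
r_i := r_{\alpha_i}, \qquad \beta := \sum_{\alpha > 0} (r_\alpha - 1)\alpha.
\]

Consider the Hopf algebra generated by $E_i$, $F_i$, and mutually commuting elements $K_i^{\pm 1}$ and $H_i$, with relations
\begin{gather*}
K_i E_j K_i^{-1} = q^{d_i a_{ij}} E_j, \qquad K_i F_j K_i^{-1} = q^{-d_i a_{ij}} F_j, \\
[H_i,E_j] = a_{ij} E_j, \qquad [H_i,F_j] = -a_{ij} F_j, \qquad [E_i,F_j] = \delta_{ij} \frac{K_i - K_i^{-1}}{q^{d_i} - q^{-d_i}}.
\end{gather*}
The $K_i$ are group-like, the $H_i$ are primitive, and the coproducts of $E_i$ and $F_i$ are $E_i \otimes K_i + 1 \otimes E_i$ and $F_i \otimes 1 + K_i^{-1} \otimes F_i$. The \textit{unrolled quantum group} is its quotient by the radicals of the standard pairing between the subalgebras generated by the $E_i$ and by the $F_i$. The images $U^+$ and $U^-$ of these subalgebras are Nichols algebras. We denote by $U^0$ the subalgebra generated by the $K_i^{\pm 1}$ and the $H_i$, and we set $K_\lambda := \prod_i K_i^{n_i}$ for $\lambda = \sum_i n_i\alpha_i \in \Lambda_R$.

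The objects of $\calC^H$ are the finite-dimensional modules spanned by weight vectors. On a vector of weight $\lambda \in \frakh^*$, the element $H_i$ acts by $\langle \lambda,\alpha_i \rangle/d_i$, and $K_i$ acts by $q^{\langle \lambda,\alpha_i \rangle}$. The condition $r > d$ ensures that $U^\pm$ is of Cartan type $(a_{ij})$. We use the following facts, for which we refer to \cite{Lu90,Lu93,H06,HY10,R22}.
\begin{enumerate}
\item[(Q1)] Multiplication identifies the unrolled quantum group with $U^- \otimes U^0 \otimes U^+$. The algebras $U^\pm$ have bases of ordered monomials in root vectors, in which the exponent of the root $\alpha$ is less than $r_\alpha$. In particular, the top weight of $U^+$ is $\beta$.
\item[(Q2)] The category $\calC^H$ is a braided tensor category. Its braiding is the action of $\sum_a e_a \otimes f_a$, followed by multiplication by $q^{\langle \lambda,\lambda' \rangle}$ on tensors of weights $\lambda$ and $\lambda'$, followed by the flip. Here $(e_a)$ and $(f_a)$ are homogeneous bases of $U^+$ and $U^-$, of opposite weights, with $e_0 = f_0 = 1$.
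\item[(Q3)] The Verma module $M_\lambda$, which is free over $U^-$ on a highest weight vector of weight $\lambda$, is simple if $2\langle \lambda,\alpha \rangle \notin \Z$ for every root $\alpha$.
\end{enumerate}
For $p$ odd and prime to $d$, the \textit{small quantum group} of \cite{DGP20} is obtained by omitting the generators $H_i$ and imposing $K_\lambda = 1$ for all $\lambda \in \Lambda_R \cap p\Lambda_W$.

\end{document}
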